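\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cinvt}{\nu^\sharp}
\newcommand{\mirror}[1]{\overline{#1}}

\title{Framed instanton homology, surgeries, and cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Sivek's formula for the dimension of the framed instanton homology of Dehn surgeries on a knot. The exact triangle for a cable gives one inequality among these dimensions. Together with the Euler characteristic, it forces the formula at all slopes but one, over any field and with no analysis of cobordism maps. Over $\C$, a single application of a standard vanishing theorem shows that the formula can only fail at slope zero.
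\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The framed instanton homology $I^\#(Y)$ of a closed, oriented $3$-manifold $Y$ was defined by Kronheimer and Mrowka \cite{km}. It is hard to compute directly, and many of the known calculations rest on a theorem of Baldwin and Sivek \cite{bs-concordance}, which says that two integers control its dimension for all nonzero surgeries on a given knot in $S^3$. Our goal is to give a simpler proof of that theorem.

\subsection{The dimension formula}

Given a knot $K\subset S^3$, let
\[ F_n: I^\#(S^3;\C)\to I^\#(S^3_n(K);\C) \]
be the map in the surgery exact triangle coming from the trace of $n$-surgery. Write $N(K)$ for the least $n\geq 0$ with $F_n=0$, and set
\[ \cinvt(K)=N(K)-N(\mirror{K}), \]
where $\mirror{K}$ is the mirror of $K$. Slopes $p/q$ will always be in lowest terms, with $q\geq 1$.

\begin{theorem}[{\cite[Theorem~1.1]{bs-concordance}}]\label{thm:main}
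Let $K\subset S^3$ be a knot. Then for some integer $r_0(K)\geq|\cinvt(K)|$, the identity
\[ \dim_\C I^\#(S^3_{p/q}(K);\C)=q\cdot r_0(K)+|p-q\cinvt(K)| \]
holds at every rational slope $p/q$, except possibly when $p/q=\cinvt(K)=0$.
\end{theorem}

The proof in \cite[\S\S3--4]{bs-concordance} works by deciding which maps in various exact triangles vanish. It first treats integer slopes, using both bundles on $S^3_0(K)$. It then uses continued fractions to attach two triangles to each remaining slope, finds embedded spheres which kill the composites of maps from these triangles, and inducts, with a separate argument for the slopes $\pm1/n$. Li and Ye \cite{li-ye} extended the formula to all fields, allowing for a nonzero exceptional slope, by tracking the bundles on the cobordisms and studying spheres of self-intersection $0$, $-1$, and $-2$. Ghosh and Miller Eismeier \cite{gme} independently treated $\Z/2\Z$ coefficients using equivariant instanton homology. The Heegaard Floer analogue is older, and comes from the mapping cone formula \cite{osz-rational} or from immersed curves \cite{hanselman}.

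\subsection{A numerical approach}

We will see that nearly all of Theorem~\ref{thm:main} can be proved without knowing anything about the maps. Write $d(u)$ for the dimension of $I^\#$ of the Dehn filling of the exterior of $K$ along a primitive class $u$. Our main observation is that
\begin{equation}\label{eq:intro}
m\,d(u)\leq d(w)+d(mu-w),\qquad\textrm{where } m=|u\cdot w|\geq 1.
\end{equation}
For $m=1$ this is the usual triangle inequality. For larger $m$ it is the triangle inequality for a cable of the dual knot in the $w$-filling, and the factor of $m$ is contributed by a lens space summand. A page of arithmetic turns \eqref{eq:intro} into the following.

\begin{theorem}\label{thm:numerical}
Let $K\subset S^3$ be a knot and $\F$ a field. There are integers $r$ and $\nu$, with $r\geq|\nu|$, such that
\[ \dim_\F I^\#(S^3_{p/q}(K);\F)=qr+|p-q\nu| \]
for all $p/q\neq\nu$, and such that $\dim_\F I^\#(S^3_\nu(K);\F)$ is either $r$ or $r+2$.
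\end{theorem}

To deduce Theorem~\ref{thm:main}, we need only show that over $\C$ the value $r+2$ forces $\nu=0$. This involves one cobordism, the double of the trace of $\nu$-surgery. Continued fractions, twisted bundles, and the analysis of cobordisms between non-integer surgeries thus all disappear from the proof. In exchange we use one more standard fact, the K\"unneth formula for connected sums.

\begin{remark}
The statement of Theorem~\ref{thm:numerical} is contained in \cite[Theorem~1.1]{li-ye}, and our contribution is the proof. Li and Ye show in addition that $r+2$ occurs only for even $\nu$, and they treat nontrivial bundles; we do not reprove these refinements.
\end{remark}

\begin{remark}
The topology behind \eqref{eq:intro} is classical \cite{lickorish,gordon}. Surgeries on cables have often been used to pass Floer-theoretic information from a knot to its cables. For example, Hedden \cite{hedden} uses the reducible surgery to produce L-space knots, and Baldwin and Sivek \cite[\S4]{bs-concordance} study cables as an application of Theorem~\ref{thm:main}. Here we go in the opposite direction. The argument with the doubled trace is not ours: it is that of \cite[Lemma~3.1]{bs-concordance}, which is modeled on \cite[Proposition~7.2]{kmos}. We include it in full.
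\end{remark}

\subsection{Organization}

In \S\ref{sec:background} we state the facts about $I^\#$ that we use. We establish \eqref{eq:intro} in \S\ref{sec:cables} and prove Theorem~\ref{thm:numerical} in \S\ref{sec:surgeries}. In \S\ref{sec:zero} we prove Theorem~\ref{thm:main}, and then check that our $r_0(K)$ agrees with the one defined in \cite{bs-concordance}.

\subsection{Conventions}

All $3$-manifolds are connected and oriented. Coefficients lie in an arbitrary field $\F$ until \S\ref{sec:zero}, where we take $\F=\C$.

\section{Background on instanton homology}\label{sec:background}

This section collects the published results on which the proof depends.

\subsection{Basic properties}

The group $I^\#(Y,\omega)$ is associated to a closed $3$-manifold $Y$ and a multicurve $\omega\subset Y$, which specifies an $SO(3)$-bundle. Its isomorphism type depends only on $Y$ and $[\omega]\in H_1(Y;\Z/2\Z)$, and we write $I^\#(Y)$ when this class is zero. It is finite-dimensional and $\Z/2\Z$-graded, and by \cite[Corollary~1.4]{scaduto} we have
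\begin{equation}\label{eq:euler}
\chi(I^\#(Y))=\begin{cases}|H_1(Y;\Z)|,& b_1(Y)=0\\ 0,& b_1(Y)>0.\end{cases}
\end{equation}
From \cite[\S7]{scaduto} we also take the facts that $\dim I^\#(S^3)=1$, that $\dim I^\#(-Y)=\dim I^\#(Y)$, and that
\begin{equation}\label{eq:kunneth}
\dim I^\#(Y\#L)=\dim I^\#(Y)\cdot\dim I^\#(L).
\end{equation}
We need this K\"unneth formula \cite[\S7.7]{scaduto} only when $L$ is a lens space.

\subsection{The exact triangle}

We use Floer's triangle in the following form.

\begin{theorem}[{\cite[\S7.5]{scaduto}}]\label{thm:triangle}
Suppose $J\subset Y$ is a framed knot with meridian $\mu_J$, and $\omega$ is a multicurve in its exterior. Then the $2$-handle cobordisms, with suitable bundles, induce an exact triangle
\[ \dots\to I^\#(Y,\omega)\to I^\#(Y_0(J),\omega\cup\mu_J)\to I^\#(Y_1(J),\omega)\to\dots. \]
\end{theorem}

As noted in \cite[\S2.2]{bs-concordance}, one can make all three multicurves nullhomologous mod $2$. Indeed, the three filling slopes represent the three nonzero mod $2$ classes on the boundary of the exterior of $J$, so one of them is zero in the mod $2$ homology of the exterior. We take $\omega=\mu_J$ if this is the slope $0$, and $\omega=\emptyset$ otherwise. The result is an exact triangle
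\begin{equation}\label{eq:triangle}
\dots\to I^\#(Y)\to I^\#(Y_0(J))\to I^\#(Y_1(J))\to\dots.
\end{equation}
Applying this to the given framing and to the framing one lower, we obtain
\begin{equation}\label{eq:triangle-inequality}
\dim I^\#(Y_0(J))\leq\dim I^\#(Y)+\dim I^\#(Y_{\pm1}(J))
\end{equation}
for either choice of sign.

\subsection{A vanishing theorem}

The last result is a form of the adjunction inequality. We will use it exactly once.

\begin{proposition}[{\cite[Proposition~6.7]{bs-lspace}}]\label{prop:sphere}
Let $W$ be a cobordism with $b_1(W)=0$. If $W$ contains an embedded sphere $S$ with $S\cdot S=0$ and a closed surface $\Sigma$ with $S\cdot\Sigma\neq0$, then $W$ induces the zero map on $I^\#(-;\C)$ for every choice of bundle.
\end{proposition}

\section{An inequality from cables}\label{sec:cables}

In this section we prove \eqref{eq:intro} and record two consequences. Let $M$ be the exterior of $K$. For a primitive class $u\in H_1(\partial M;\Z)$, let $M(u)$ be the corresponding Dehn filling, and set
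\[ d(u)=d(-u)=\dim I^\#(M(u)). \]

\begin{proposition}\label{prop:cable}
Let $u$ and $w$ be primitive classes with $m=|u\cdot w|\geq1$. Then $mu-w$ is primitive, and
\begin{equation}\label{eq:cable}
m\,d(u)\leq d(w)+d(mu-w).
\end{equation}
\end{proposition}

\begin{proof}
Write $Y=M(w)=M\cup_TV$, where $T=\partial M$ and $V$ is a solid torus with meridian $w$. Let $J\subset T$ be a simple closed curve in the class $u$, viewed as a knot in $Y$ and framed by $T$.

Performing $\pm1$-surgery on $J$ amounts to cutting $Y$ along $T$ and regluing by a Dehn twist about $J$ or by its inverse. These twists send $w$ to the classes $w\pm mu$, which are therefore primitive. Thus one of $Y_{\pm1}(J)$ is $M(w-mu)=M(mu-w)$.

Performing $0$-surgery on $J$ caps off the annulus $T\setminus N(J)$ with two meridian disks of the surgery torus. The resulting sphere divides $Y_0(J)$ into two pieces, obtained from $M$ and from $V$ by attaching a $3$-dimensional $2$-handle along $J$. Hence
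\[ Y_0(J)\cong M(u)\#L, \]
where $L$ is the union of two solid tori with meridians $u$ and $w$ (compare \cite[\S7]{gordon}). This $L$ is a lens space with $|H_1(L;\Z)|=m$, or $S^3$ if $m=1$, so $\dim I^\#(L)\geq m$ by \eqref{eq:euler}. Now \eqref{eq:kunneth} and \eqref{eq:triangle-inequality} give
\[ m\,d(u)\leq\dim I^\#(Y_0(J))\leq d(w)+d(mu-w).\qedhere \]
\end{proof}

The first inequality below is a familiar consequence of the exact triangle. The second is a partial converse, and is the one that needs $m>1$.

\begin{corollary}\label{cor:inequalities}
Let $u,v$ be a basis of $H_1(\partial M;\Z)$, and let $a,b\geq0$ be relatively prime. Then
\begin{equation}\label{eq:sum}
d(au+bv)\leq a\,d(u)+b\,d(v).
\end{equation}
If moreover $a\leq b$, then
\begin{equation}\label{eq:difference}
d(au-bv)\geq a\,d(u)-b\,d(v).
\end{equation}
\end{corollary}

\begin{proof}
Applying \eqref{eq:cable} to the classes $u+v$ and $u$ gives $d(u+v)\leq d(u)+d(v)$. We prove \eqref{eq:sum} for all bases at once by induction on $a+b$. It is trivial if $ab=0$, so by symmetry we may assume $a\geq b\geq1$. Then $au+bv=(a-b)u+b(u+v)$, and so
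\[ d(au+bv)\leq(a-b)\,d(u)+b\,d(u+v)\leq a\,d(u)+b\,d(v). \]

For \eqref{eq:difference}, let $w=au-bv$. Then $|u\cdot w|=b\geq 1$ and $bu-w=(b-a)u+bv$, so \eqref{eq:cable} and \eqref{eq:sum} give
\[ b\,d(u)\leq d(w)+(b-a)\,d(u)+b\,d(v).\qedhere \]
\end{proof}

\section{Surgeries of arbitrary slope}\label{sec:surgeries}

We now prove Theorem~\ref{thm:numerical}. We read off $r$ and $\nu$ from large surgeries, and then use \S\ref{sec:cables} to bound all other surgeries from below and from above.

Let $\mu$ and $\lambda$ be the meridian and Seifert longitude of $K$, so that $d(\mu)=1$. For either sign, the sequence
\[ d(\pm n\mu+\lambda)-n,\qquad n\geq0, \]
is nonincreasing by \eqref{eq:sum}, and consists of nonnegative even integers by \eqref{eq:euler}. It is therefore eventually equal to some even $\delta_\pm\geq0$. We define integers
\[ r=\tfrac12(\delta_-+\delta_+)\quad\textrm{and}\quad\nu=\tfrac12(\delta_--\delta_+). \]
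Then $r\geq|\nu|$ and $r\equiv\nu\pmod 2$, and $d(n\mu+\lambda)=r+|n-\nu|$ whenever $|n|$ is large.

For the rest of this section we use the coordinates
\[ (s,q):=s\mu+q(\nu\mu+\lambda), \]
in which the slope $p/q$ has $s=p-q\nu$. The discussion above and \eqref{eq:euler} say that
\begin{align}
d(\pm1,0)&=1,\label{eq:meridian}\\
d(\pm t,1)&=r+t\quad\textrm{for all sufficiently large }t,\label{eq:large}\\
d(s,q)&\equiv qr+|s|\pmod 2.\label{eq:parity}
\end{align}
We will use only these three facts and the inequalities of \S\ref{sec:cables}. All of them are preserved by the reflection $(s,q)\mapsto(-s,q)$, so whatever we deduce about $d(s,q)$ also holds for $d(-s,q)$.

\begin{lemma}\label{lem:lower}
We have $d(s,q)\geq qr+|s|$ for all primitive $(s,q)$ with $q\geq1$.
\end{lemma}

\begin{proof}
Assume that $s\geq0$. For large $t$ we have $tq-s\geq q$ and
\[ (s,q)=q\,(t,1)-(tq-s)\,(1,0), \]
so \eqref{eq:difference} gives $d(s,q)\geq q(r+t)-(tq-s)=qr+s$.
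\end{proof}

\begin{lemma}\label{lem:upper}
We have $d(s,q)\leq qr+|s|$ for all primitive $(s,q)$ with $q\geq0$ and $s\neq0$.
\end{lemma}

\begin{proof}
Assume that $s\geq1$. By \eqref{eq:parity}, it is always enough to show that $d(s,q)<qr+s+2$.

\smallskip
\noindent\textbf{Case 1: $q=1$.} The claim holds for large $s$ by \eqref{eq:large}, and we induct downward on $s$. Fix a large $t$, and apply \eqref{eq:cable} to $u=(s,1)$ and $w=(-t,1)$. Here $m=s+t$ and
\[ mu-w=(m-1)\,(s+1,1)+(1,0), \]
so by \eqref{eq:sum} and the inductive hypothesis,
\[ m\,d(s,1)\leq(r+t)+(m-1)(r+s+1)+1=m(r+s)+2t. \]
Since $s\geq1$ we have $t<m$, and hence $d(s,1)<r+s+2$.

\smallskip
\noindent\textbf{Case 2: $s=1$.} The claim holds for $q\leq1$ by \eqref{eq:meridian} and Case~1, and we induct upward on $q$. For $q\geq2$ we apply \eqref{eq:difference} to
\[ (-1,1)=q\,(1,q)-(q+1)\,(1,q-1). \]
The reflection of Case~1 says that $d(-1,1)\leq r+1$, so
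\[ q\,d(1,q)\leq(r+1)+(q+1)\big((q-1)r+1\big)=q(qr+1)+2. \]
Since $q\geq2$, it follows that $d(1,q)<qr+3$.

\smallskip
\noindent\textbf{Case 3: the general case.} Write $q=ns+b$ with $n\geq0$ and $0\leq b<s$. Then
\[ (s,q)=(s-b)\,(1,n)+b\,(1,n+1), \]
so \eqref{eq:sum} and Case~2 give
\[ d(s,q)\leq(s-b)(nr+1)+b\big((n+1)r+1\big)=qr+s.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
If $p/q\neq\nu$ then $s=p-q\nu$ is nonzero, and the two lemmas give $d(s,q)=qr+|s|$. At the slope $\nu$, they combine with \eqref{eq:sum} to give
\[ r\leq d(0,1)\leq d(1,1)+d(-1,0)=r+2, \]
and \eqref{eq:parity} rules out $r+1$.
\end{proof}

\section{The exceptional slope is zero}\label{sec:zero}

In this section we take $\F=\C$ and deduce Theorem~\ref{thm:main}. Let $r$ and $\nu$ be as in Theorem~\ref{thm:numerical}, and write $d_n=\dim I^\#(S^3_n(K))$. For the $n$-framed knot $K$, the triangle \eqref{eq:triangle} reads
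\[ \dots\to I^\#(S^3)\xrightarrow{F_n}I^\#(S^3_n(K))\to I^\#(S^3_{n+1}(K))\xrightarrow{G_{n+1}}I^\#(S^3)\to\dots. \]
Because $I^\#(S^3)$ is one-dimensional, there are two possibilities for each $n$:
\begin{itemize}
\item $F_n$ is zero, $G_{n+1}$ is surjective, and $d_{n+1}=d_n+1$; or
\item $F_n$ is injective, $G_{n+1}$ is zero, and $d_{n+1}=d_n-1$.
\end{itemize}

\begin{lemma}\label{lem:zero}
If $d_\nu=r+2$ then $\nu=0$.
\end{lemma}

\begin{proof}
Since $d_{\nu\pm1}=r+1$, the map $G_\nu$ is surjective and $F_\nu$ is injective, so $F_\nu\circ G_\nu\neq0$. This composite is induced by some bundle on the cobordism
\[ W:S^3_\nu(K)\to S^3\to S^3_\nu(K) \]
obtained by doubling the trace of $\nu$-surgery along $S^3$. Note that $W$ is simply connected. Capping off a Seifert surface for $K$ in the first and second halves of $W$ gives disjoint surfaces $\Sigma'$ and $\Sigma$, of self-intersection $-\nu$ and $\nu$ respectively. The cores of the two $2$-handles join to form an embedded sphere $S$ in the class $[\Sigma]-[\Sigma']$. Then $S\cdot S=0$ and $S\cdot\Sigma=\nu$, so Proposition~\ref{prop:sphere} forces $\nu=0$.
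\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $r_0(K)=r$. By Theorem~\ref{thm:numerical} and Lemma~\ref{lem:zero}, we need only check that $\cinvt(K)=\nu$.

By the dichotomy above, $N(K)$ is the least $n\geq0$ with $d_{n+1}>d_n$. Since $S^3_n(\mirror K)\cong-S^3_{-n}(K)$, it is likewise true that $N(\mirror K)$ is the least $n\geq0$ with $d_{-n-1}>d_{-n}$. If $d_\nu=r$, then $d_n=r+|n-\nu|$ for all $n$, so
\[ N(K)=\max(\nu,0)\quad\textrm{and}\quad N(\mirror K)=\max(-\nu,0). \]
If $d_\nu=r+2$, then $\nu=0$ and $(d_0,d_{\pm1},d_{\pm2})=(r+2,r+1,r+2)$, so $N(K)=N(\mirror K)=1$. In both cases $N(K)-N(\mirror K)=\nu$.
\end{proof}

\begin{remark}
The value $r+2$ does occur: the unknot has $r=\nu=0$, while $\dim I^\#(S^1\times S^2)=2$. Moreover, Lemma~\ref{lem:zero} depends on the coefficients. According to \cite{gme}, over $\Z/2\Z$ the left-handed trefoil has $\nu=-4$ and $d_\nu=r+2$. One should therefore not expect to remove Proposition~\ref{prop:sphere} by arguments valid over every field.
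\end{remark}

This completes the proof of the main theorem. We end by recovering the slightly more precise \cite[Theorem~4.6]{bs-concordance}, in which $r_0(K)$ is specified. There $K$ is called \emph{W-shaped} if $N(K)=N(\mirror K)=1$ and \emph{V-shaped} otherwise; we have just seen that these are the cases $d_\nu=r+2$ and $d_\nu=r$. For V-shaped knots the formula thus holds at every slope, with $r=d_{\cinvt(K)}$, which is the definition of $r_0(K)$ in \cite{bs-concordance}. For W-shaped knots, the following shows that our definition again agrees with theirs. The argument is taken from the proof of \cite[Proposition~3.3]{bs-concordance}.

\begin{proposition}
If $K$ is W-shaped, then $r=\dim I^\#(S^3_0(K),\mu)$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:triangle} with $\omega=\emptyset$ gives an exact triangle
\[ \dots\to I^\#(S^3)\xrightarrow{\tilde F_0}I^\#(S^3_0(K),\mu)\to I^\#(S^3_1(K))\to\dots. \]
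The composite $\tilde F_0\circ G_0$ is induced by the cobordism $W$ of Lemma~\ref{lem:zero}, with $\nu=0$. The surfaces $\Sigma'$ and $\Sigma$ are now homologous to generators of $H_2$ of the incoming and outgoing ends, so $w_2$ of the bundle vanishes on $\Sigma'$ but not on $\Sigma$. The bundle is therefore nontrivial on $S$, and has no flat connections over the boundary $S^1\times S^2$ of a neighborhood of $S$. Stretching the neck along this boundary shows that $\tilde F_0\circ G_0=0$. Since $G_0$ is surjective, we get $\tilde F_0=0$, and so $\dim I^\#(S^3_0(K),\mu)=d_1-1=r$.
\end{proof}

\end{document}
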